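\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[square]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bfa}{\mathbf a}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Stationary harmonic functions: a short proof]{A short proof that stationary harmonic functions on lattices are constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bou-Rabee recently showed that translation-invariant random harmonic functions on $\mathbb Z^d$ are constant, as a consequence of an exponential lower bound for harmonic functions with many sign changes. We give a short, self-contained proof of both theorems and of their extension to periodic networks. In place of large-scale analyticity and Remez inequalities, it uses the binomial theorem, Lagrange interpolation and a discrete form of Rolle's theorem.
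\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Fix a dimension $d\geq1$, and denote the coordinate vectors of $\Z^d$ by $e_1,\dots,e_d$. The discrete Laplacian is
\begin{equation*}
\Delta u(x)\coloneqq\frac1{2d}\sum_{j=1}^d\bigl(u(x+e_j)+u(x-e_j)\bigr)-u(x)\,,
\end{equation*}
and the real solutions of $\Delta u=0$ on $\Z^d$ are called \textbf{harmonic}. A random function on $\Z^d$ is \textbf{stationary} when all of its translates have the same law.

Must a stationary harmonic function be constant? The question goes back to \citet*{LMPU}, who answered it when the positive part of the function is integrable. On $\Z^2$, no moment assumption is needed, by the Liouville theorem of \citet*{BLMS}, which \citet*{BCG} extended to periodic planar graphs. That Liouville theorem is false for $d\geq3$, and the general case was settled only recently, by \citet{BR}. The purpose of this paper is to give a simpler proof.

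\subsection{Main results}\label{s.results}

The theorem in question is the following.

\begin{theorem}[{\citealp[Theorem~1.1]{BR}}]\label{t.Zd}
In every dimension $d\geq1$, a stationary random function $h\colon\Z^d\to\R$ that is almost surely harmonic is almost surely constant.
\end{theorem}

Like Bou-Rabee, we obtain it from a statement about a single harmonic function, which we also prove in full. Write $Q_t\coloneqq\Z^d\cap[-t,t]^d$. Call a nearest-neighbor edge a \textbf{crossing} of $u$ if $u\geq1$ at one of its endpoints and $u\leq-1$ at the other.

\begin{theorem}[{\citealp[Theorem~1.2]{BR}}]\label{t.growth}
Set $\rho\coloneqq1/(300\sqrt d)$ and $b\coloneqq\rho/3$. For each $p\in(0,1]$ there exist $\kappa(d,p)>0$ and $N_0(d,p)$ such that the following holds whenever $N\geq N_0$. If $u\colon\Z^d\to\R$ is harmonic and the proportion of crossings among the edges of $Q_{\rho N}$ is at least $p$, then
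\begin{equation*}
\bigl|\{x\in Q_{3N}:|u(x)|>e^{bpN}\}\bigr|\geq\kappa|Q_{3N}|\,.
\end{equation*}
\end{theorem}

The passage from one theorem to the other is due to \citet{BR}. We include it for completeness.

\begin{proof}[Proof of Theorem~\ref{t.Zd}, assuming Theorem~\ref{t.growth}]
If the conclusion fails, then $\PP(h(0)\neq h(e_j))>0$ for some $j$. Replacing $h$ by $(h-a)/\delta$ for suitable rationals $a$ and $\delta>0$, we arrange that $\{0,e_j\}$ is a crossing with positive probability, which we write as $2dp$. For large $N$, the proportion of crossings among the edges of $Q_{\rho N}$ then has mean at least $2p$, so it is at least $p$ with probability at least $p$. By stationarity and Theorem~\ref{t.growth},
\begin{equation*}
\PP\bigl(|h(0)|>e^{bpN}\bigr)=\frac1{|Q_{3N}|}\sum_{x\in Q_{3N}}\PP\bigl(|h(x)|>e^{bpN}\bigr)\geq p\kappa
\end{equation*}
for all large $N$. This is impossible, because $h(0)$ is finite.
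\end{proof}

The closest earlier argument is the proof of Theorem~\ref{t.growth} in \citet[Sections~2 and~3]{BR}, and we keep two of its ideas. The first is to multiply $u$ by a polynomial that vanishes wherever $u$ is very large, and to observe that the product is polyharmonic. The second is to seek a contradiction in the sign changes along one line. Between these two ideas, that proof approximates the product by a polynomial. For this, it extends the product harmonically to $\Z^{d+1}$, controls the extension by the Remez inequality, and applies large-scale analyticity in the sense of \citet*{AKS}, which is derived from Caccioppoli and Moser estimates. It then needs a discrete Remez inequality in several variables to bound the multiplier from below at most sites. The proof given here uses none of these tools. Bou-Rabee also reports an earlier argument, by Fourier analysis and Siegel's lemma, which he describes as less transparent. It does not appear in his paper, and we have not seen it.

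\subsection{Periodic networks}\label{s.periodic-results}

The same proof covers periodic networks. Consider a connected, locally finite graph on a vertex set $V$, with symmetric conductances $\bfa(v,v')\geq0$ that are positive exactly on adjacent pairs. Call $u\colon V\to\R$ harmonic if $\sum_{v'}\bfa(v,v')(u(v)-u(v'))=0$ at each $v$. The network is \textbf{periodic} if it comes with a free action $(\tau_x)_{x\in\Z^d}$ on $V$ that preserves $\bfa$ and has finitely many orbits.

\begin{theorem}[{\citealp[Theorem~1.3 and Corollary~1.4]{BR}}]\label{t.periodic}
Fix a periodic network and a vertex $o$. Theorem~\ref{t.growth} remains true for the functions $x\mapsto u(\tau_xo)$ with $u$ harmonic on $V$, if $\rho$, $b$, $\kappa$ and $N_0$ may also depend on the network and on $o$. Moreover, a random harmonic function on $V$ with $\tau$-invariant law is almost surely constant.
\end{theorem}

The results of \citet{BR} on uniformly elliptic conductances rest on separate arguments, and we do not treat them.

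\subsection{Outline of the proof}\label{s.idea}

Let $D$ be the forward difference in a direction with many crossings, and let $m$ be about $p\rho N$. We compare two bounds on $D^mv$, where $v=F^2u$ and $F$ is a polynomial of low degree.

The upper bound, Lemma~\ref{l.upper}, says that $D^mv$ is smaller than $v$ by a factor $(Cm/N)^m$. It comes from one binomial expansion. The lower bound, Lemma~\ref{l.rolle}, says that a sequence that alternates in sign $m$ times cannot have a much smaller $m$th difference. The alternation may be weak, and the sequence needs to be large at only \emph{one} point.

This is why we square $F$. The function $F^2u$ inherits the alternation of $u$ in the weak sense, however small $F$ may be, so a lower bound on $|F|$ is needed at a single site. We can obtain such a site by linear algebra. If $u$ is rarely large, we make $F$ vanish where $u$ is large, and also at all unsuitable points of a coarse grid. The maximum of $|F|$ over the grid is then attained at a suitable point, and Lagrange interpolation bounds $F$ off the grid.

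We prove the two lemmas in Section~\ref{s.differences} and Theorem~\ref{t.growth} in Section~\ref{s.proof}. Section~\ref{s.periodic} is needed only for Theorem~\ref{t.periodic}.

\subsection{Notation and conventions}\label{s.notation}

\begin{itemize}
\item We set $Df(x)\coloneqq f(x+e_1)-f(x)$, both on $\Z^d$ and on $\Z$, and $\|f\|_{L^2(Q)}^2\coloneqq\sum_{x\in Q}f(x)^2$.
\item A \textbf{difference operator} of \textbf{range} $r$ has the form $Kf(x)=\sum_{y\in Q_r}a_yf(x+y)$ with $a_y\in\R$. Its \textbf{symbol} is $\widehat K(\xi)\coloneqq\sum_ya_ye^{\ii y\cdot\xi}$ for $\xi\in\R^d$, and $\|K\|\coloneqq\max|\widehat K|$.
\item Difference operators commute. Under composition, their symbols multiply and their ranges add. Parseval's identity gives $\sum_ya_y^2\leq\|K\|^2$, so, by the Cauchy--Schwarz inequality,
\begin{equation}\label{e.CS}
|Kf(x)|\leq\|K\|\,\|f\|_{L^2(x+Q_r)}\,.
\end{equation}
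\end{itemize}

\section{Two bounds on high differences}\label{s.differences}

We begin with the upper bound.

\begin{lemma}\label{l.upper}
Let $m$ be an integer with $1\leq m\leq N/2$, and let $v=Pu$, where $u\colon\Z^d\to\R$ is harmonic and $P$ is a real polynomial of total degree less than $m$. Then
\begin{equation*}
\max_{Q_N}|D^mv|\leq\biggl(\frac{18\sqrt d\,m}{N}\biggr)^m\|v\|_{L^2(Q_{3N})}\,.
\end{equation*}
\end{lemma}

\begin{proof}
Since $N/m\geq2$, there is an odd integer $2s+1$ in $[N/m,2N/m]$.

\step1 We construct a difference operator $M$ of range $s$ that fixes every harmonic function and satisfies
\begin{equation}\label{e.M}
\|M\|\leq1\qquad\text{and}\qquad\|DM\|\leq\frac{2\sqrt d}{2s+1}\,.
\end{equation}
Let $T_k$ be the polynomial of degree $|k|$ with $T_k(\cos\theta)=\cos k\theta$, and put
\begin{equation*}
M\coloneqq\frac1{2s+1}\sum_{k=-s}^sT_k(I+\Delta)\,.
\end{equation*}
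It fixes harmonic functions because $T_k(1)=1$. Write the symbol $\frac1d\sum_j\cos\xi_j$ of $I+\Delta$ as $\cos\theta$, with $\theta\in[0,\pi]$. Then $\widehat M$ is the average of $\cos k\theta$ over $|k|\leq s$, so $|\widehat M|\leq1$ and $(2s+1)\sin(\theta/2)\widehat M=\sin((2s+1)\theta/2)$. Finally, $|\widehat D|^2=2(1-\cos\xi_1)\leq2d(1-\cos\theta)=4d\sin^2(\theta/2)$, and~\eqref{e.M} follows.

\step2 We show that $(I-M)^mv=0$. If $a_y$ are the coefficients of $M$, then $Mu=u$ gives
\begin{equation*}
(I-M)(Pu)(x)=\sum_ya_y\bigl(P(x)-P(x+y)\bigr)u(x+y)\,.
\end{equation*}
Each term is a harmonic function times a polynomial of lower degree than $P$, and is zero if $P$ is constant. The claim follows by induction on the degree.

\step3 We expand the identity $v=(M+(I-M))^{2m}v$. By Step~2, only the powers $(I-M)^j$ with $j<m$ contribute, so
\begin{equation*}
D^mv=(DM)^mKv\,,\qquad\text{where }K\coloneqq\sum_{j<m}\binom{2m}jM^{m-j}(I-M)^j\,.
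\end{equation*}
By~\eqref{e.M}, we have $\|DM\|\leq2\sqrt d\,m/N$ and $\|K\|\leq\sum_j\binom{2m}j2^j\leq9^m$. The operator $(DM)^mK$ has range $m(2s+1)\leq2N$, so~\eqref{e.CS} gives the lemma.
\end{proof}

Chebyshev polynomials of the random walk operator were used by \citet{Carne}, and they appear in \citet{BR} in the harmonic extension mentioned above. Step~2 is the polyharmonicity observation of \citet{BR}, with $I-M$ in the role of $\Delta$. The truncated expansion in Step~3 is a classical B\'ezout identity, familiar from the construction of wavelets \citep[Section~6.1]{Daubechies}.

The lower bound is a discrete version of the usual estimate, by repeated use of Rolle's theorem, for a function with $m$ zeros.

\begin{lemma}\label{l.rolle}
Let $m\geq0$, let $t_0<t_1<\dots<t_m\leq n$ be integers, and let $f\colon\Z\to\R$ satisfy $(-1)^if(t_i)\geq0$ for $1\leq i\leq m$. If $|D^mf|\leq B$ on $[t_0,n]$, then
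\begin{equation*}
f(t_0)\leq\binom{n-t_0}mB\,.
\end{equation*}
\end{lemma}

\begin{proof}
We induct on $m$, the case $m=0$ being trivial. Let $m\geq1$ and $g\coloneqq-Df$. For $1\leq i<m$, the sum of $(-1)^ig$ over $[t_i,t_{i+1})$ equals $(-1)^i(f(t_i)-f(t_{i+1}))\geq0$, so $(-1)^ig(s_i)\geq0$ at some integer $s_i$ of this interval. For each integer $t\in[t_0,t_1)$, the inductive hypothesis applies to $g$ and the points $t<s_1<\dots<s_{m-1}\leq n-1$. Therefore
\begin{equation*}
f(t_0)\leq f(t_0)-f(t_1)=\sum_{t=t_0}^{t_1-1}g(t)\leq B\sum_{t=t_0}^{n-1}\binom{n-1-t}{m-1}=\binom{n-t_0}mB\,.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem~\ref{t.growth}}\label{s.proof}

Set
\begin{equation*}
n\coloneqq\lfloor\rho N\rfloor\,,\qquad m\coloneqq\lceil pn\rceil\,,\qquad L\coloneqq\biggl\lceil\frac{16d}{bp}\biggr\rceil\qquad\text{and}\qquad E\coloneqq\{x\in Q_{3N}:|u(x)|>e^{bpN}\}\,.
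\end{equation*}
We assume that $N\geq1/\rho$, so that $1\leq m\leq n\leq N/2$. In some coordinate direction, which we take to be $e_1$, at least $2pn(2n+1)^{d-1}$ edges of $Q_n$ are crossings.

\step1 We find a coarse grid with many sites that are followed by $m$ crossings. Let $A$ consist of the sites $z\in Q_n$ such that $|u(z)|\geq1$ and the segment from $z$ to $(n,z_2,\dots,z_d)$ contains at least $m$ crossings. On each of the $(2n+1)^{d-1}$ lines of $Q_n$ parallel to $e_1$, every crossing except the last $m-1$ has its left endpoint in $A$. As $m-1<pn$, we get $|A|\geq pn(2n+1)^{d-1}\geq p|Q_n|/3$. Hence one of the $L^d$ grids $\Gamma=Q_n\cap(y+L\Z^d)$ satisfies
\begin{equation*}
|A\cap\Gamma|\geq\frac{p|Q_n|}{3L^d}\geq\kappa|Q_{3N}|\,,\qquad\text{where }\kappa\coloneqq\frac p3\Bigl(\frac\rho{7L}\Bigr)^d\,.
\end{equation*}
It remains to show that the inequality $|E|<|A\cap\Gamma|$ is impossible for large $N$. Assume that it holds.

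\step2 We construct a polynomial $F$ with $\deg F^2<m$ and a site $z\in A$ such that $v\coloneqq F^2u$ satisfies
\begin{equation}\label{e.v}
|v(z)|\geq1\qquad\text{and}\qquad\max_{Q_{3N}}|v|\leq e^{2bpN}\,.
\end{equation}
The grid $\Gamma$ is a product of $d$ arithmetic progressions of step $L$, the $i$th of which has $k_i+1$ terms, with $k_i\leq2n/L$. By Lagrange interpolation, the real polynomials of degree at most $k_i$ in $x_i$ for each $i$ correspond bijectively to the functions on $\Gamma$. The set $E\cup(\Gamma\setminus A)$ has fewer than $|\Gamma|$ points, so one of these polynomials, $F$, vanishes on it and has $\max_\Gamma|F|=1$. This maximum is attained at some $z\in A$, which gives $|v(z)|\geq1$. Also, $\deg F^2\leq4dn/L\leq bpn/4<m$.

For a progression of $k+1$ nodes of step $L$ in $[-n,n]$, the absolute values of the Lagrange basis polynomials at any point of $[-3N,3N]$ add up to at most
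\begin{equation*}
\sum_{j=0}^k\frac{(4N)^k}{L^k\,j!\,(k-j)!}=\frac{(8N/L)^k}{k!}\leq e^{8N/L}\,.
\end{equation*}
Interpolating in each variable, we obtain $F^2\leq e^{16dN/L}\leq e^{bpN}$ on $Q_{3N}$. Since $F$ vanishes on $E$, this proves~\eqref{e.v}.

\step3 We compare the two bounds on $D^mv$ along the line through $z$. After replacing $u$ by $-u$ if necessary, we have $u(z)>0$. Put $t_0\coloneqq z_1$. For $1\leq i\leq m$, take the $i$th crossing to the right of $z$, and let $t_i$ be the first coordinate of its endpoint at which $(-1)^iu>0$. The sequence $t_0,\dots,t_m$ is nondecreasing, and it is strictly increasing because the signs of $u$ alternate along it. As $F^2\geq0$, Lemma~\ref{l.rolle} applies to $f(t)\coloneqq v(t,z_2,\dots,z_d)$. Combining it with Lemma~\ref{l.upper} and~\eqref{e.v} gives
\begin{equation*}
1\leq v(z)\leq\binom{2n}m\max_{Q_n}|D^mv|\leq\biggl(\frac{2en}m\cdot\frac{18\sqrt d\,m}N\biggr)^m|Q_{3N}|^{1/2}e^{2bpN}\,.
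\end{equation*}
The quantity in parentheses is at most $36e\sqrt d\,\rho<1/e$, and $m\geq p\rho N-1=3bpN-1$. Thus $1\leq|Q_{3N}|^{1/2}e^{1-bpN}$, which is false once $N\geq N_0(d,p)$.\qed

\section{Periodic networks}\label{s.periodic}

Harmonicity entered Section~\ref{s.proof} only through Lemma~\ref{l.upper}. To prove Theorem~\ref{t.periodic}, we therefore need only a scalar operator that can replace $-\Delta$ in that lemma. The operator, and the use of paths to bound its symbol, come from \citet[Section~4]{BR}.

\begin{lemma}\label{l.scalar}
There are a difference operator $S$ and a constant $c>0$ such that $S$ annihilates $x\mapsto u(\tau_xo)$ for every harmonic $u\colon V\to\R$, the symbol of $S$ is real, and
\begin{equation*}
c\,|e^{\ii\xi_j}-1|^2\leq\widehat S(\xi)\leq2\qquad\text{for all }\xi\in\R^d\text{ and }1\leq j\leq d\,.
\end{equation*}
\end{lemma}

\begin{proof}
Identify $V$ with $\Z^d\times\{1,\dots,q\}$ in such a way that $o=(0,1)$ and $\tau$ translates the first coordinate. The map $Hu(v)\coloneqq\sum_{v'}\bfa(v,v')(u(v)-u(v'))$ is then a $q\times q$ matrix of difference operators. These commute, so Cramer's rule shows that $\det H$ annihilates $u(\cdot,1)$ when $Hu=0$. The symbol of $\det H$ is the determinant of the matrix of symbols $\widehat H(\xi)$.

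Given $w\in\C^q$, let $g(x,\alpha)\coloneqq e^{\ii x\cdot\xi}w_\alpha$. By the symmetry and periodicity of $\bfa$, the matrix $\widehat H(\xi)$ is Hermitian, and
\begin{equation*}
w^*\widehat H(\xi)w=\frac12\sum_{\alpha=1}^q\sum_{v'\in V}\bfa((0,\alpha),v')\,|g(0,\alpha)-g(v')|^2\,.
\end{equation*}
Translating a pair of vertices does not change $|g(v)-g(v')|$. So, for any fixed $v$ and $v'$, summing along a path between them gives $|g(v)-g(v')|^2\leq Cw^*\widehat H(\xi)w$, with $C$ independent of $\xi$ and $w$. The pairs $(0,\alpha),(e_j,\alpha)$ show that the least eigenvalue of $\widehat H(\xi)$ is at least $|e^{\ii\xi_j}-1|^2/C$. The pairs $(0,1),(0,\alpha)$ show that $w^*\widehat H(\xi)w\geq|w|^2/C$ on the hyperplane $w_1=0$, so the other eigenvalues are at least $1/C$, by the min-max principle. We may therefore take for $S$ a small positive multiple of $\det H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.periodic}]
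Let $r\geq1$ be a range for $S$, and let $1\leq m\leq N/(2r)$. In the proof of Lemma~\ref{l.upper}, replace $I+\Delta$ by $I-S$, so that $\cos\theta=1-\widehat S$, and choose $2s+1$ in $[N/(rm),2N/(rm)]$. Now $M$ fixes the solutions of $Su=0$, a class closed under translation. Lemma~\ref{l.scalar} gives $|\widehat D|^2\leq(2/c)\sin^2(\theta/2)$, and $(DM)^mK$ has range $m(2rs+1)\leq2N$. Hence Lemma~\ref{l.upper} holds for these solutions, in each coordinate direction, with $C_0\coloneqq9r\sqrt{2/c}$ in place of $18\sqrt d$. Section~\ref{s.proof} then applies with $\rho\coloneqq\min\{1/(2r),1/(3e^2C_0)\}$ and $b\coloneqq\rho/3$, which proves the first assertion.

For the second, the argument of Section~\ref{s.results} shows that the random function is almost surely constant on each of the finitely many orbits. It thus attains its maximum on $V$, and is constant by the maximum principle.
\end{proof}

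\begin{thebibliography}{9}

\bibitem[Armstrong et~al.(2023)Armstrong, Kuusi, and Smart]{AKS}
S.~Armstrong, T.~Kuusi, and C.~Smart.
Large-scale analyticity and unique continuation for periodic elliptic equations.
\emph{Comm. Pure Appl. Math.}, 76:73--113, 2023.

\bibitem[Bou-Rabee(2026)]{BR}
A.~Bou-Rabee.
Stationary harmonic functions on lattices are constant.
arXiv:2611.39828, 2026.

\bibitem[Bou-Rabee et~al.(2025)Bou-Rabee, Cooperman, and Ganguly]{BCG}
A.~Bou-Rabee, W.~Cooperman, and S.~Ganguly.
Unique continuation on planar graphs.
\emph{Discrete Anal.}, 2025:16, 12~pp., 2025.

\bibitem[Buhovsky et~al.(2022)Buhovsky, Logunov, Malinnikova, and Sodin]{BLMS}
L.~Buhovsky, A.~Logunov, E.~Malinnikova, and M.~Sodin.
A discrete harmonic function bounded on a large portion of $\mathbb Z^2$ is constant.
\emph{Duke Math. J.}, 171(6):1349--1378, 2022.

\bibitem[Carne(1985)]{Carne}
T.~K. Carne.
A transmutation formula for Markov chains.
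\emph{Bull. Sci. Math. (2)}, 109:399--405, 1985.

\bibitem[Daubechies(1992)]{Daubechies}
I.~Daubechies.
\emph{Ten Lectures on Wavelets}.
SIAM, Philadelphia, 1992.

\bibitem[Levine et~al.(2016)Levine, Murugan, Peres, and Ugurcan]{LMPU}
L.~Levine, M.~Murugan, Y.~Peres, and B.~E. Ugurcan.
The divisible sandpile at critical density.
\emph{Ann. Henri Poincar\'e}, 17:1677--1711, 2016.

\end{thebibliography}

\end{document}
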